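\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Bessel convolutions on matrix cones via Wishart laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"osler proved a product formula for Bessel functions of matrix
argument over $\mathbb R$, $\mathbb C$ and $\mathbb H$, and obtained from
it a continuous series of self-dual hypergroups on the cone of positive
semidefinite matrices. We give a short proof of these results for her full
range of indices, with no analytic continuation in the index. One change of
variables in the gamma integral of the cone of twice the rank shows that
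the convolution adds the scale parameters of Wishart laws. The product
formula, associativity, the Haar measure and the dual then follow from the
uniqueness of Laplace transforms. In a second part we recover the induced
hypergroups on the Weyl chamber of type $B$ and their Dunkl-type
characters.
\end{abstract}

\maketitle

\section{Introduction}

The idea of this paper is already visible on the half-line. Let $\mu>1/2$.
In the Bessel--Kingman convolution \cite{Ki}, two radii $r,s\ge0$ are added
by forming $\sqrt{r^2+s^2+2rsv}$, where $v\in(-1,1)$ is random with density
proportional to $(1-v^2)^{\mu-3/2}$. Let $g_a$ be the Rayleigh law with
density proportional to $r^{2\mu-1}e^{-r^2/2a}$. If $r,s,v$ are independent
and $r,s$ have the laws $g_a,g_b$, then
\[ \begin{pmatrix} r^2& rvs\\ rvs& s^2\end{pmatrix} \]
is a Wishart matrix, whether or not $2\mu$ is an integer. The sum of its
entries is $r^2+s^2+2rsv$, and the classical rule for linear images of
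Wishart matrices gives
\begin{equation}\label{idea}
g_a*g_b=g_{a+b}.
\end{equation}
Integration against the $g_a$ is a Laplace transform, so it is injective.
An identity between functions of radii may therefore be checked after
integrating each variable against some $g_a$. The product formula for Bessel
functions then becomes $e^{-at^2/2}e^{-bt^2/2}=e^{-(a+b)t^2/2}$.

\medskip
We apply this argument to the cone $\Pi_q$ of positive semidefinite
$q\times q$ matrices over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$. Put
$d=\dim_{\mathbb R}\mathbb F$ and $\varrho=d(q-\frac12)+1$. R\"osler
\cite{R} showed that the Bessel function $\mathcal J_\mu$ of the cone has an
explicit product formula for all complex $\mu$ with
$\operatorname{Re}\mu>\varrho-1$. She also showed that for real $\mu$ this
formula makes $\Pi_q$ a self-dual commutative hypergroup, and she determined
its Haar measure, dual and Plancherel measure. These statements are
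Theorems \ref{product}, \ref{hyper} and \ref{dual} below. Our proof also
covers the geometric indices $\mu=pd/2$, $p\ge q$, among them the limit
index $\varrho-1$.

The proof in \cite{R} starts from the geometric indices, where the
convolution comes from radial analysis on $p\times q$ matrices, and rewrites
it in special coordinates on a Stiefel manifold. The product formula,
associativity and the Haar measure are then extended in $\mu$ by three
applications of Carlson's theorem, each with a growth estimate. The dual is
found from the $L^2$-theory of the Hankel transform and a theorem on
hypergroups of subexponential growth. An exposition of these hypergroups is
given in \cite{RV}; we know of no other proof for the continuous range. In
the present proof $\mu$ stays fixed and no theorem about hypergroups is
used. The inputs are the gamma integral \eqref{gamma} and the
Stone--Weierstrass theorem. The bound $\operatorname{Re}\mu>\varrho-1$
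appears as the condition for the gamma integral of rank $2q$ to converge.

\medskip
Several ingredients are known, and we record their sources. Voit \cite{V}
showed that Wishart laws form the Gaussian convolution semigroups of these
hypergroups. In his work this is a consequence of \cite{R}; we prove
\eqref{idea} directly and reverse the implication. Deleaval and Demni
\cite{DD} derived the product formula for geometric indices from sums of
Gaussian matrices, and we treat those indices in the same spirit. Linear
images of Wishart matrices are a textbook subject \cite[\S3.2]{Mu}, and
Lemma \ref{unique} is the completeness of an exponential family, familiar
from statistics. The Laplace transform of $\mathcal J_\mu$, and the proof of
the Plancherel theorem by testing on exponentials, go back to Herz \cite{H};
see also \cite[Ch.~XV]{FK} and \cite[\S8]{Ma}. Lemma \ref{bounded} uses the
standard device of improving a bound by taking high powers.

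\medskip
The second part of \cite{R} passes from matrices to their spectra. It yields
hypergroups on a Weyl chamber of type $B_q$ whose characters are Dunkl-type
Bessel functions. We derive these results too. The identification of the
characters, which originates in \cite{BF}, is obtained by comparing two
integral transforms and needs no Jack polynomial identities.

\medskip
The paper is arranged as follows. Section 2 fixes notation and contains two
classical lemmas. In Section 3 we prove \eqref{idea} in 3.1, the product
formula in 3.2, and the hypergroup statements in 3.3. Section 4, which is
not needed for the results on the cone, treats the Weyl chamber.

\section{Preliminaries}

\subsection{Matrix cones}

The space $M_{p,q}$ of $p\times q$ matrices over $\mathbb F$ carries the
real scalar product $(x|y)=\operatorname{Re}\tr(x^*y)$ and its norm $\|x\|$.
Let $H_N\supset\Pi_N\supset\Omega_N$ be the Hermitian, positive semidefinite
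and positive definite $N\times N$ matrices, and let $U_N$ be the unitary
group. We abbreviate $\Pi=\Pi_q$ and $\Omega=\Omega_q$.

For $x\in M_{N,N}$ let $\Delta(x)=|\det_{\mathbb R}x|^{1/d}$, where $x$ is
viewed as a real-linear map of $\mathbb F^N$. On $\Pi_N$ this is the product
of the eigenvalues. The rules for real determinants give, for matrices of
compatible sizes,
\begin{equation}\label{det}
\begin{gathered}
\Delta(xy)=\Delta(x)\Delta(y),\qquad \Delta(I+xy)=\Delta(I+yx),\\
\Delta\begin{pmatrix}I&v\\v^*&I\end{pmatrix}=\Delta(I-v^*v).
\end{gathered}
\end{equation}

The zonal polynomials $Z_\lambda$ on $H_N$ are indexed by partitions
$\lambda$ with at most $N$ parts. They are homogeneous of degree
$|\lambda|$, depend only on the eigenvalues, are nonnegative on $\Pi_N$, and
satisfy $Z_0=1$ and $\sum_\lambda Z_\lambda(x)/|\lambda|!=e^{\tr x}$
\cite[Ch.~XI]{FK}. Put
$(\mu)_\lambda=\prod_j(\mu-\frac d2(j-1))_{\lambda_j}$. For
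$\operatorname{Re}\mu>\frac d2(N-1)$ and $y\in\Omega_N$ one has the
absolutely convergent gamma integral
\begin{equation}\label{gamma}
\int_{\Omega_N}e^{-(x|y)}Z_\lambda(x)\,\Delta(x)^{\mu-1-d(N-1)/2}\,dx
=\Gamma_{\Omega_N}(\mu)\,(\mu)_\lambda\,\Delta(y)^{-\mu}Z_\lambda(y^{-1}),
\end{equation}
where
$\Gamma_{\Omega_N}(\mu)=(2\pi)^{dN(N-1)/4}\prod_{j=1}^N\Gamma(\mu-\frac d2(j-1))\neq0$.
This is \cite[Prop.~VII.1.2]{FK}, averaged over $U_N$. We use it for $N=q$,
and for $N=2q$ with $\lambda=0$.

\subsection{Bessel functions and Wishart laws}

Let $\operatorname{Re}\mu>\frac d2(q-1)$. The Bessel function of the cone is
the locally uniformly convergent series
\[ \mathcal J_\mu(x)=\sum_\lambda
\frac{(-1)^{|\lambda|}}{(\mu)_\lambda|\lambda|!}Z_\lambda(x),\qquad x\in H_q. \]
For $r,s\in\Pi$ put $\phi_s(r)=\mathcal J_\mu(\frac14sr^2s)$. Since $sr^2s$
and $rs^2r$ have the same eigenvalues, $\phi_s(r)=\phi_r(s)$.

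We write $\nu(f)=\int f\,d\nu$. With $\gamma=\mu-1-\frac d2(q-1)$, define a
measure $\omega=\omega_\mu$ on $\Pi$ by
\[ \omega(f)=\frac{2^{-q\mu}}{\Gamma_\Omega(\mu)}
\int_\Omega f(\sqrt x)\,\Delta(x)^\gamma dx . \]
For $c\in\Pi$ and $a\in\Omega$ let
\[ e_c(r)=e^{-(c|r^2)/2},\qquad g_a=\Delta(a)^{-\mu}\,e_{a^{-1}}\,\omega . \]
For real $\mu$, $g_a$ is the law of the square root of a Wishart matrix with
scale $a$. For complex $\mu$ it is a bounded measure, and $|g_a|$ is a
multiple of the measure $g_a$ of index $\operatorname{Re}\mu$. It has full
support and is norm continuous in $a$.

\begin{lemma}\label{gauss}
For $a\in\Omega$ and $c,s\in\Pi$,
\[ g_a(e_c)=\Delta(I+ac)^{-\mu},\qquad g_a(\phi_s)=e_a(s),\qquad
|g_a|(|\phi_s|)\le\|g_a\|\,e^{(a|s^2)/2}. \]
In particular $g_a(1)=1$.
\end{lemma}

\begin{proof}
By \eqref{gamma}, $\omega(e_b)=\Delta(b)^{-\mu}$ for $b\in\Omega$. Taking
$b=a^{-1}+c$ gives the first formula. Next,
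\[ \int Z_\lambda(\tfrac14sr^2s)\,dg_a(r)
=(\mu)_\lambda Z_\lambda(\tfrac12sas). \]
For invertible $s$ this is \eqref{gamma} after the substitution
$x=\frac14sr^2s$, and both sides are polynomials in $s$. Now sum over
$\lambda$. As $Z_\lambda\ge0$ on $\Pi$ and
$|(\mu)_\lambda|\ge(\operatorname{Re}\mu)_\lambda>0$, the same identity for
the index $\operatorname{Re}\mu$ justifies termwise integration and gives
the estimate.
\end{proof}

\begin{lemma}\label{unique}
\begin{enumerate}
\item A bounded measure on $\Pi^n$ which annihilates
$e_{c_1}\otimes\dots\otimes e_{c_n}$ for all $c_i\in\Omega$ is zero.
\item Let $F$ be a function on $\Pi^n$ which is integrable, with integral
$0$, against $g_{a_1}\otimes\dots\otimes g_{a_n}$ for all $a_i\in\Omega$.
Then $F=0$ almost everywhere, and everywhere if $F$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions in (1) are positive, separate points and are closed under
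multiplication. By Stone--Weierstrass their span is dense in $C_0(\Pi^n)$.
For (2), apply (1) to $F\cdot g_I^{\otimes n}$ and note that $e_c\,g_I$ is a
multiple of $g_{(I+c)^{-1}}$.
\end{proof}

\subsection{Hypergroups}

We need only definitions from \cite{Je}. Let $X$ be a locally compact metric
space and $M_b(X)$ its space of bounded complex measures. A commutative
hypergroup structure with the identity as involution is a bilinear,
commutative and associative product $*$ on $M_b(X)$ such that:
\begin{enumerate}
\item[(H1)] $*$ preserves positive measures and is weakly continuous on
them;
\item[(H2)] each $\delta_x*\delta_y$ is a probability measure with compact
support;
\item[(H3)] this support is continuous in $(x,y)$ for the Michael topology,
which here is that of the Hausdorff metric \cite{KS};
\item[(H4)] there is $e\in X$ such that $\delta_e$ is a unit;
\item[(H5)] $e\in\supp(\delta_x*\delta_y)$ if and only if $x=y$.
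\end{enumerate}
Write $f(x*y)=(\delta_x*\delta_y)(f)$. A Haar measure is a positive Radon
measure $\omega\ne0$ with $\int f(x*y)\,d\omega(y)=\omega(f)$ for all
$x\in X$ and $f\in C_c(X)$. A character is a real, bounded, continuous
function $\chi\ne0$ with $\chi(x*y)=\chi(x)\chi(y)$. The characters form the
dual $\widehat X$, which has the topology of locally uniform convergence.
The hypergroup is self-dual if there is a homeomorphism $x\mapsto\chi_x$
from $X$ onto $\widehat X$ such that each $x\mapsto\chi_x(z)$ is
multiplicative. The Plancherel measure is the measure on $\widehat X$ for
which the Fourier transform extends to a unitary map between the
$L^2$-spaces.

\section{Convolution structures on the matrix cone}

\subsection{The convolution of two Wishart laws}

Let $D=\{v\in M_{q,q}:I-v^*v\in\Omega\}$. The identity
\begin{equation}\label{square}
r^2+s^2+rvs+sv^*r=(r+vs)^*(r+vs)+s(I-v^*v)s
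\end{equation}
shows that
\[ m(r,s,v)=\sqrt{r^2+s^2+rvs+sv^*r} \]
is a continuous map $\Pi\times\Pi\times\overline D\to\Pi$. We define a
measure $\beta$ on $\overline D$ in two cases.
\begin{enumerate}
\item[(A)] If $\mu\in\mathbb C$ and $\operatorname{Re}\mu>\varrho-1$, put
\[ d\beta(v)=\kappa_\mu^{-1}\Delta(I-v^*v)^{\mu-\varrho}dv,\qquad
\kappa_\mu=\int_D\Delta(I-v^*v)^{\mu-\varrho}dv . \]
\item[(B)] If $\mu=pd/2$ with an integer $p\ge q$, put
$\iota=\binom{I}{0}\in M_{p,q}$ and let $\beta$ be the law of
$\iota^*u\iota$, where $u$ is Haar distributed in $U_p$.
\end{enumerate}
For $\nu_1,\nu_2\in M_b(\Pi)$, let $\nu_1*\nu_2=\nu_1*_\mu\nu_2$ be the
image of $\nu_1\otimes\nu_2\otimes\beta$ under $m$. Thus
\[ f(r*s)=\int f\bigl(m(r,s,v)\bigr)\,d\beta(v). \]
Write $|x|=\sqrt{x^*x}$. Since
$|\iota r+u\iota s|=m(r,s,\iota^*u\iota)$, case (B) is the convolution of
$U_p$-orbits in $M_{p,q}$.

\begin{proposition}\label{key}
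In case {\rm(A)} the integral $\kappa_\mu$ converges absolutely and is not
zero. In both cases,
\[ g_a*g_b=g_{a+b}\qquad(a,b\in\Omega). \]
\end{proposition}

\begin{proof}
Case (A). The assignment
\[ (r,s,v)\longmapsto X=\begin{pmatrix}r^2&rvs\\sv^*r&s^2\end{pmatrix}
=\begin{pmatrix}r&0\\0&s\end{pmatrix}
\begin{pmatrix}I&v\\v^*&I\end{pmatrix}
\begin{pmatrix}r&0\\0&s\end{pmatrix} \]
is a bijection from $\Omega\times\Omega\times D$ onto $\Omega_{2q}$. By
\eqref{det}, $\Delta(X)=\Delta(r^2)\Delta(s^2)\Delta(I-v^*v)$. The linear
map $v\mapsto rvs$ has Jacobian $\Delta(r^2)^{dq/2}\Delta(s^2)^{dq/2}$, and
$\gamma-dq/2=\mu-\varrho$. Hence, with a nonzero constant,
\[ d\omega(r)\,d\omega(s)\,\Delta(I-v^*v)^{\mu-\varrho}dv
=\mathrm{const}\cdot\Delta(X)^{\mu-\varrho}dX . \]
Here $\mu-\varrho=\mu-1-d(2q-1)/2$ is the exponent in \eqref{gamma} for
$N=2q$.

Let $A=\operatorname{diag}(a,b)$ and $L=(I\ \ I)\in M_{q,2q}$. Then
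$m(r,s,v)^2=LXL^*$, so for $c\in\Pi$
\[ e_{a^{-1}}(r)\,e_{b^{-1}}(s)\,e_c\bigl(m(r,s,v)\bigr)
=e^{-(X|A^{-1}+L^*cL)/2}. \]
Therefore \eqref{gamma} and \eqref{det} give, with absolute convergence and
with a constant $C\ne0$ independent of $a,b,c$,
\begin{multline*}
\iiint e_c\bigl(m(r,s,v)\bigr)\Delta(I-v^*v)^{\mu-\varrho}\,
dv\,dg_a(r)\,dg_b(s)\\
=C\,\Delta(A)^{-\mu}\Delta(A^{-1}+L^*cL)^{-\mu}
=C\,\Delta(I+LAL^*c)^{-\mu}.
\end{multline*}
The choice $c=0$ shows that $\kappa_\mu$ converges absolutely and equals
$C$. Since $LAL^*=a+b$, Lemma \ref{gauss} now gives
$(g_a*g_b)(e_c)=g_{a+b}(e_c)$, and Lemma \ref{unique}(1) applies.

\smallskip
Case (B). Let $G,G'$ be independent standard Gaussian elements of $M_{p,q}$.
Diagonalizing $\sqrt a\,c\sqrt a$ shows that $e_c(|G\sqrt a|)$ has mean
$\Delta(I+ac)^{-pd/2}$. So $|G\sqrt a|$ has law $g_a$, by Lemmas \ref{gauss}
and \ref{unique}(1). By left $U_p$-invariance, $(G\sqrt a,G'\sqrt b)$ is
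distributed as $(u\iota r,u'\iota s)$, where $u,u',r,s$ are independent,
$u,u'$ are Haar distributed, and $r,s$ have the laws $g_a,g_b$. Thus
$|G\sqrt a+G'\sqrt b|$ has law $g_a*g_b$. On the other hand,
$G\sqrt a+G'\sqrt b$ is distributed as $G\sqrt{a+b}$, since both have the
characteristic function $y\mapsto e^{-(a+b|y^*y)/2}$.
\end{proof}

\begin{remark}
If $\mu=pd/2$ with $p\ge2q$, both cases apply, and they define the same
convolution. Indeed, for $f\in C_b(\Pi)$ the two versions of $f(r*s)$ are
continuous and have the same integral $g_{a+b}(f)$ against $g_a\otimes g_b$.
So the series (A) interpolates the orbit convolutions.
\end{remark}

\subsection{The product formula}

\begin{theorem}\label{product}
In cases {\rm(A)} and {\rm(B)}, $\phi_t(r*s)=\phi_t(r)\phi_t(s)$ for all
$r,s,t\in\Pi$. In particular {\rm(}$t=2I${\rm)}, for every complex $\mu$
with $\operatorname{Re}\mu>\varrho-1$,
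\[ \mathcal J_\mu(r^2)\mathcal J_\mu(s^2)=\frac1{\kappa_\mu}\int_D
\mathcal J_\mu(r^2+s^2+rvs+sv^*r)\,\Delta(I-v^*v)^{\mu-\varrho}dv . \]
\end{theorem}

\begin{proof}
Fix $t$. The function $F(r,s)=\phi_t(r*s)-\phi_t(r)\phi_t(s)$ is continuous.
By Proposition \ref{key} for the index $\operatorname{Re}\mu$, the image of
$|g_a|\otimes|g_b|\otimes|\beta|$ under $m$ is a multiple of $|g_{a+b}|$. So
by Lemma \ref{gauss} the following integrals converge absolutely, and
\[ (g_a\otimes g_b)(F)=g_{a+b}(\phi_t)-g_a(\phi_t)g_b(\phi_t)
=e_{a+b}(t)-e_a(t)e_b(t)=0 . \]
Lemma \ref{unique}(2) gives $F=0$.
\end{proof}

\subsection{The hypergroup and its dual}

From now on $\mu$ belongs to
\[ \mathcal M_q=\{pd/2:\ p=q,q+1,\dots\}\cup(\varrho-1,\infty). \]
Then $\beta$ and the $g_a$ are probability measures, and the $\phi_s$ are
real. Put $\widehat\nu(s)=\nu(\phi_s)$.

\begin{lemma}\label{bounded}
We have $|\phi_s(r)|\le1$ on $\Pi\times\Pi$. The map $\nu\mapsto\widehat\nu$
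is injective on $M_b(\Pi)$, and
$(\nu_1*\nu_2)^\wedge=\widehat\nu_1\widehat\nu_2$.
\end{lemma}

\begin{proof}
If $\nu$ has compact support, then Lemma \ref{gauss}, the symmetry of $\phi$
and Fubini's theorem give
\begin{equation}\label{parseval}
g_a(\widehat\nu)=\nu(e_a).
\end{equation}
Take the probability measure $\nu=(\cdots(\delta_r*\delta_r)*\cdots)*\delta_r$
with $2n$ factors. By Theorem \ref{product},
$\widehat\nu(s)=\phi_s(r)^{2n}$. Hence
\[ \int\phi_s(r)^{2n}\,dg_I(s)=\nu(e_I)\le1\qquad\text{for all }n. \]
As $g_I$ has full support and $\phi_s(r)$ is continuous in $s$, this forces
$|\phi_s(r)|\le1$. Consequently \eqref{parseval} holds for all
$\nu\in M_b(\Pi)$, and injectivity follows from Lemma \ref{unique}(1). The
last claim is the product formula, integrated against $\nu_1\otimes\nu_2$.
\end{proof}

\begin{theorem}\label{hyper}
Let $\mu\in\mathcal M_q$.
\begin{enumerate}
\item[(a)] $(\Pi,*_\mu)$ is a commutative hypergroup with neutral element
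$0$ and the identity as involution. Every $t\in\supp(\delta_r*\delta_s)$
satisfies
\begin{equation}\label{support}
\bigl|\|r\|-\|s\|\bigr|\le\|t\|\le\|r\|+\|s\| .
\end{equation}
\item[(b)] $\omega_\mu$ is a Haar measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad (a). Commutativity and associativity follow from Lemma \ref{bounded}.
Since $m$ is continuous and $\beta$ is a probability measure with compact
support, (H1) and (H2) hold, and
\[ \supp(\delta_r*\delta_s)=m(r,s,\supp\beta). \]
This gives (H3), because $m$ is uniformly continuous on compact sets. Axiom
(H4) holds as $m(r,0,v)=r$. If $m(r,s,v)=0$, then \eqref{square} gives
$r=-vs$ and $sv^*vs=s^2$, so $r^2=s^2$ and $r=s$. Conversely,
$-I\in\supp\beta$ and $m(r,r,-I)=0$. This proves (H5). Finally,
\eqref{support} follows from
$\|m(r,s,v)\|^2=\|r\|^2+\|s\|^2+2(r|vs)$ and $\|vs\|\le\|s\|$.

\smallskip
Ad (b). Let $0\le f\in C_c(\Pi)$ and $F(r)=\int f(r*s)\,d\omega(s)$. By
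\eqref{support}, $F$ is finite and continuous. As $n\to\infty$, the measures
$n^{q\mu}g_{nI}=e_{I/n}\,\omega$ increase to $\omega$. So monotone
convergence and Proposition \ref{key} give
\[ g_a(F)=\lim_n n^{q\mu}g_{a+nI}(f)
=\lim_n\Delta(I+a/n)^{-\mu}\,\omega\bigl(e_{(a+nI)^{-1}}f\bigr)=\omega(f). \]
Lemma \ref{unique}(2), applied to $F-\omega(f)$, shows that
$F\equiv\omega(f)$.
\end{proof}

\begin{theorem}\label{dual}
Let $\mu\in\mathcal M_q$.
\begin{enumerate}
\item[(a)] The dual of $(\Pi,*_\mu)$ is $\{\phi_s:s\in\Pi\}$, and the
hypergroup is self-dual via the homeomorphism $s\mapsto\phi_s$.
\item[(b)] Under this identification the Plancherel measure is $\omega_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad (a). Each $\phi_s$ is a character, by Theorem \ref{product} and Lemma
\ref{bounded}. Conversely, let $\chi$ be a character, so that $\chi(0)=1$.
The function $\Phi(a)=g_a(\chi)$ is real, bounded and continuous on
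$\Omega$, and Proposition \ref{key} gives
\[ \Phi(a+b)=\Phi(a)\Phi(b). \]
It is positive, because $\Phi(a)=\Phi(a/n)^n$ and
$\Phi(a/n)=\int\chi(r/\sqrt n)\,dg_a(r)\to1$. So $\log\Phi$ is continuous
and additive on $\Omega$, which means that $\Phi(a)=e^{-(a|z)/2}$ for some
$z\in H_q$. Boundedness forces $(a|z)\ge0$ for all $a\in\Omega$, hence
$z=s^2$ with $s\in\Pi$. Now $g_a(\chi)=e_a(s)=g_a(\phi_s)$ for all $a$, and
Lemma \ref{unique}(2) gives $\chi=\phi_s$.

The map $s\mapsto\phi_s$ is continuous. If $\phi_{s_j}\to\phi_s$ locally
uniformly, then integration against $g_a$ gives $e_a(s_j)\to e_a(s)$ for all
$a\in\Omega$, so $s_j\to s$. Thus the map is injective with continuous
inverse. Self-duality follows from $\phi_s(r)=\phi_r(s)$.

\smallskip
Ad (b). For $f\in L^1(\omega)$ let $\mathcal Ff(s)=\omega(f\phi_s)$. The
kernel is real, bounded and symmetric, so
$\omega(h\,\mathcal Ff)=\omega(f\,\mathcal Fh)$ for $f,h\in L^1(\omega)$.
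Lemma \ref{gauss} says that
\begin{equation}\label{Fe}
\mathcal Fe_a=\Delta(a)^{-\mu}e_{a^{-1}}\qquad(a\in\Omega).
\end{equation}
On the span of these $e_a$, therefore, $\mathcal F$ is a symmetric
involution, and hence an isometry. The span is dense in $L^2(\omega)$ by
Lemma \ref{unique}(2), so this isometry extends to a self-adjoint unitary
operator $U$. For $f\in L^1\cap L^2$ we have
$\omega(e_a\,\mathcal Ff)=\omega(f\,Ue_a)=\omega(e_a\,Uf)$ for all $a$. By
the same lemma, $\mathcal Ff=Uf$ almost everywhere.
\end{proof}

\section{Hypergroups on the Weyl chamber of type $B$}

\subsection{Convolutions on the spectra}

Fix $\mu\in\mathcal M_q$. The group $K=U_q$ acts on $\Pi$ by $u.r=uru^*$.
The ordered spectrum $\sigma(r)$ identifies the orbit space with
\[ \Xi=\{\xi\in\mathbb R^q:\xi_1\ge\dots\ge\xi_q\ge0\}. \]
We regard points of $\Xi$ as diagonal matrices, and functions on $\Xi$ as
$K$-invariant functions on $\Pi$. The $K$-average of a function or measure
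is marked by $\natural$.

The measures $\beta$ and $\omega$ are invariant under conjugation. Moreover
$m(u.r,u.s,uvu^*)=u.m(r,s,v)$, $\phi_{u.s}(u.r)=\phi_s(r)$ and
$u.g_a=g_{u.a}$. So the invariant measures form a subalgebra $\mathcal B$ of
the Banach algebra $M_b(\Pi)$, and
\begin{equation}\label{average}
(\nu_1*\nu_2)^\natural=\nu_1*\nu_2^\natural
\qquad(\nu_1\in\mathcal B,\ \nu_2\in M_b(\Pi)).
\end{equation}
Taking images under $\sigma$ identifies $\mathcal B$ with $M_b(\Xi)$. Let
$\circ=\circ_\mu$ be the resulting product. By \eqref{average},
\begin{equation}\label{circ}
f(\xi\circ\eta)=\int_K f(\xi*u.\eta)\,du .
\end{equation}
Put $\psi_\xi=\phi_\xi^\natural$. Then $\psi_\xi(\eta)=\psi_\eta(\xi)$, and
$\psi_\xi$ is the Fourier transform of $\delta_\xi^\natural$.

\begin{theorem}\label{chamber}
\begin{enumerate}
\item[(a)] $(\Xi,\circ_\mu)$ is a commutative hypergroup with neutral
element $0$ and the identity as involution. A Haar measure is
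$\widetilde\omega=\sigma(\omega)=d_\mu h_\mu(\xi)\,d\xi$, where
\[ h_\mu(\xi)=\prod_i\xi_i^{2\gamma+1}\prod_{i<j}(\xi_i^2-\xi_j^2)^d,
\qquad d_\mu^{-1}=\int_\Xi e^{-|\xi|^2/2}h_\mu(\xi)\,d\xi . \]
\item[(b)] The dual is $\{\psi_\xi:\xi\in\Xi\}$. The hypergroup is self-dual
via $\xi\mapsto\psi_\xi$, with Plancherel measure $\widetilde\omega$.
\end{enumerate}
\end{theorem}

For (b) we need a complex version of the argument for Theorem \ref{dual}(a).

\begin{lemma}\label{functional}
Let $\Lambda$ be a multiplicative linear functional on $M_b(\Pi)$ with
$\Lambda(g_b)\ne0$ for some $b\in\Omega$. Then there is $s\in\Pi$ such that
$\Lambda(g_a)=e_a(s)$ for all $a\in\Omega$.
\end{lemma}

\begin{proof}
Recall that $\|\Lambda\|\le1$. The function $\Phi(a)=\Lambda(g_a)$ is
continuous and multiplicative. It has no zeros, since
$\Phi(a)\Phi(nb-a)=\Phi(b)^n$ for large $n$. Taking a continuous logarithm
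on the convex set $\Omega$, we get $\Phi=e^{-\ell}$ with a real-linear map
$\ell:H_q\to\mathbb C$.

Fix $a\in\Omega$. The measure
$g_{wa}=w^{-q\mu}\Delta(a)^{-\mu}e^{-(a^{-1}|r^2)/2w}\,\omega$ makes sense
for $\operatorname{Re}w>0$. It is holomorphic in $w$ and has norm
$(\cos\arg w)^{-q\mu}$. So $e^{-w\ell(a)}=\Lambda(g_{wa})$ is bounded on
each ray of the open right half-plane. Hence $\ell(a)$ is real and
nonnegative, and $\ell(a)=(a|s^2)/2$ for some $s\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chamber}]
Ad (a). Commutativity, associativity and the unit are inherited from
$\mathcal B$. By \eqref{circ}, $\delta_\xi\circ\delta_\eta$ is the image of
$du\otimes\beta$ under the continuous map
$(u,v)\mapsto\sigma(m(\xi,u.\eta,v))$. So (H1)--(H3) follow as in Theorem
\ref{hyper}. Its support contains $0$ if and only if $\xi=u.\eta$ for some
$u$, that is, $\xi=\eta$. For $f\in C_c(\Xi)$,
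\[ \int f(\xi\circ\eta)\,d\widetilde\omega(\eta)
=\int f(\xi*s)\,d\omega(s)=\widetilde\omega(f). \]
The image of Lebesgue measure on $H_q$ under $\sigma$ is a multiple of
$\prod_{i<j}(\xi_i-\xi_j)^d\,d\xi$ \cite[Thm.~VI.2.3]{FK}. Applied to
$x=r^2$, this gives the density $h_\mu$. The constant comes from
$\omega(e_I)=1$.

\smallskip
Ad (b). For $\nu\in\mathcal B$ we have $\nu(\psi_\xi)=\widehat\nu(\xi)$, so
$\psi_\xi$ is a character. Conversely, let $\psi$ be a character and put
$\Psi(\nu)=\nu(\psi)$ for $\nu\in M_b(\Pi)$. We extend $\Psi|_{\mathcal B}$
multiplicatively by the usual averaging argument. By \eqref{average},
$\Psi(\nu_1*\nu_2)=\Psi(\nu_1)\Psi(\nu_2)$ whenever $\nu_1\in\mathcal B$. So
$\Psi$ vanishes on the ideal of $M_b(\Pi)$ generated by
$\mathcal B\cap\ker\Psi$. As $\Psi(\delta_0)=1$, this ideal is proper. It
therefore lies in the kernel of a multiplicative functional $\Lambda$ with
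$\Lambda(\delta_0)=1$, and $\Lambda=\Psi$ on $\mathcal B$. Since
$\Lambda(g_{I/n})=g_{I/n}(\psi)\to1$, Lemma \ref{functional} applies. It
gives $s\in\Pi$ with
\[ g_a(\psi)=\Lambda(g_a^\natural)=\int_K e_{u.a}(s)\,du
=g_a(\phi_s^\natural)\qquad(a\in\Omega). \]
By Lemma \ref{unique}(2), $\psi=\phi_s^\natural=\psi_{\sigma(s)}$.

The map $\xi\mapsto\psi_\xi$ is continuous, and it is injective by Lemma
\ref{bounded}. If $\psi_{\xi^{(j)}}\to\psi_\xi$, then integration against
$g_I$ gives $|\xi^{(j)}|\to|\xi|$. So the sequence is bounded, and by
injectivity its only accumulation point is $\xi$. Self-duality follows from
the symmetry of $\psi$. Finally, the unitary operator $\mathcal F$ commutes
with $K$. It thus restricts to a unitary operator on
$L^2(\Xi,\widetilde\omega)$, where its kernel is $\psi_\eta(\xi)$.
\end{proof}

\subsection{Dunkl theory and the characters}

Let $W$ be the reflection group of type $B_q$, with the multiplicities
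\[ k_1=\mu-\tfrac d2(q-1)-\tfrac12\ge0\ \text{ on the short roots},\qquad
k_2=\tfrac d2\ \text{ on the long roots}. \]
The Dunkl weight $w_k$ is the $W$-invariant extension of $h_\mu$. Let
$T_1,\dots,T_q$ be the Dunkl operators, $E_k$ the Dunkl kernel, and
$J_k^B(x,y)=|W|^{-1}\sum_{w\in W}E_k(x,wy)$.

We use the following basic facts \cite{D,dJ}. The function $J_k^B$ is entire
and $W$-invariant in each argument. For real $x,y$ the kernel $J_k^B(x,iy)$
is real, bounded and symmetric. The Dunkl transform
\[ \mathcal Df(y)=c_k^{-1}\int_{\mathbb R^q}f(x)E_k(x,-iy)w_k(x)\,dx,\qquad
c_k=\int_{\mathbb R^q}e^{-|x|^2/2}w_k(x)\,dx, \]
fixes $e^{-|x|^2/2}$ and satisfies $\mathcal D(x_jf)=iT_j\mathcal Df$ for
Schwartz functions $f$. Each $T_j$ lowers the degree of polynomials $P$, and
$T_j(Pe^{-|x|^2/2})=(T_jP-x_jP)e^{-|x|^2/2}$. As $-1\in W$, on invariant
functions $\mathcal D$ is the integral operator on
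$(\Xi,\widetilde\omega)$ with kernel $J_k^B(\xi,i\eta)$.

\begin{theorem}
For $\xi,\eta\in\Xi$ we have $\psi_\eta(\xi)=J_k^B(\xi,i\eta)$.
Consequently,
\[ J_k^B(\xi,z)J_k^B(\eta,z)
=\int_\Xi J_k^B(\zeta,z)\,d(\delta_\xi\circ_\mu\delta_\eta)(\zeta)
\qquad(z\in\mathbb C^q). \]
\end{theorem}

The proof rests on the classical observation that such transforms are
diagonal on Laguerre functions; compare \cite{D} and \cite[Ch.~XV]{FK}.

\begin{proof}
Let $V_l$ be the space of functions $P(\xi)e^{-|\xi|^2/2}$, where $P$ is a
real $W$-invariant polynomial of degree at most $2l$, and let $V_{-1}=0$.
The power sums generate the symmetric polynomials. So on $\Pi$ these are
exactly the functions $Q(r^2)e_I(r)$, where $Q$ is a real $K$-invariant
polynomial on $H_q$ of degree at most $l$.

Both $\mathcal D$ and $\mathcal F$ preserve $V_l$ and act as $(-1)^l$ on
$V_l/V_{l-1}$. For $\mathcal D$ this follows from the rules just listed. For
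$\mathcal F$, apply $Q(-2\partial_a)$ to \eqref{Fe} at $a=I$. This shows
that $\mathcal F(Q(r^2)e_I)(s)=Q_1(s^2)e_I(s)$, where the polynomial $Q_1$
has the same leading homogeneous part as $x\mapsto Q(-x)$. It is invariant
because $\mathcal F$ commutes with $K$.

Both operators are symmetric for the scalar product of
$L^2(\widetilde\omega)$. So both preserve the orthogonal complement of
$V_{l-1}$ in $V_l$, and equal $(-1)^l$ there. Thus $\mathcal D=\mathcal F$
on every $V_l$.

Fix $\eta$ and put $F(\xi)=\psi_\eta(\xi)-J_k^B(\xi,i\eta)$. This function
is bounded and continuous, and we have shown that
$\omega(F\,Q(r^2)e_I)=0$ for invariant $Q$. By averaging, the same holds for
every polynomial $Q$. So all derivatives of the real-analytic function
$a\mapsto\omega(Fe_a)$ vanish at $I$, and it is zero on $\Omega$. Lemma
\ref{unique}(2) gives $F=0$.

The product formula now holds for $z\in i\mathbb R^q$ by Theorem
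\ref{chamber}, and both of its sides are entire in $z$.
\end{proof}

\end{document}
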